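\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prob}{Problem}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\D}{\mathcal D}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Supersonic-sonic patches with general entropy and vorticity for the 2-D steady full Euler equations:\\ existence and optimal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study steady planar flows of the full Euler equations in a region bounded by a streamline, a characteristic and a free sonic curve. Hu and Li constructed such flows, with $C^{1,1/6}$ regularity, when a normalized gradient $H$ of the total pressure is a nonnegative constant. We prove existence and uniqueness when $H$ varies arbitrarily between streamlines, subject to an explicit lower bound and, if the Mach number exceeds $\sqrt2$, an upper bound. Examples show that neither bound can be omitted. The flow and the sonic curve are $C^{1,5/6}$ along the open sonic arc, and this exponent is optimal. For smooth data they are smooth along this arc, except possibly at one point. At the sonic end of the given characteristic we find a dichotomy for nondegenerate data: either the pressure gradient is unbounded, or the flow is $C^{1,1/3}$ on the closed patch. The exponent $1/3$ is also optimal.
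\end{abstract}

\begin{quote}
{\bf Keywords:} Full Euler equations, transonic flow, sonic curve, vorticity, optimal regularity, Riemann function.

{\bf AMS subject classification:} 35L65, 35L80, 76H05.
\end{quote}

\section{Introduction}

A subsonic stream that passes a convex wall at high enough speed forms a supersonic pocket along the wall \cite{CF}. The pocket meets the subsonic flow at a sonic curve, whose position is unknown and on which the equations degenerate. The part of the pocket cut out by the wall, one characteristic and the sonic curve is called a supersonic-sonic patch. If the stream is sheared or has crossed a curved shock, its entropy and total pressure differ between streamlines. One must then use the full Euler equations
\begin{equation}\label{euler}
\left\{\begin{array}{l}
(\rho u)_x+(\rho v)_y=0,\\
(\rho u^2+p)_x+(\rho uv)_y=0,\\
(\rho uv)_x+(\rho v^2+p)_y=0,\\
(\rho Eu+pu)_x+(\rho Ev+pv)_y=0.
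\end{array}\right.
\end{equation}
Here $\rho$ is the density, $(u,v)$ the velocity, $p$ the pressure, and $E=\frac{u^2+v^2}{2}+\frac{p}{(\gamma-1)\rho}$ with $\gamma>1$.

\begin{prob}\label{prob}
Flow data are given on a streamline $\wh{CB}$ and on a characteristic $\wh{BA}$. They are sonic at $C$ and $A$ and supersonic elsewhere. Find a sonic arc $\wh{AC}$ and a supersonic solution of \eqref{euler} in the region $ABC$, and determine their regularity.
\end{prob}

Related patches were constructed for self-similar flows by Song and Zheng \cite{SZ} and by M.~Li and Zheng \cite{LZ}, using characteristic decompositions \cite{LZZ}. For the self-similar isentropic Euler equations, the sonic curve was shown to be $C^1$ in \cite{SWZ} and $C^{1,1/6}$ in \cite{HuT}. Barthwal and Raja Sekhar \cite{BR1} obtained $C^{1,1/2}$ for irrotational self-similar flows of a van der Waals gas. Patches determined by data on a streamline or a pseudo-streamline are treated in \cite{HLF,BR2,HW,PR}. The exponent is $1/6$ in \cite{HLF,BR2} and any number below $1/3$ in \cite{PR}.

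For the full system \eqref{euler}, Hu and J.~Li \cite{HL0} constructed local solutions from a prescribed sonic curve. In \cite{HL}, which is the work closest to ours, they posed Problem \ref{prob}. They solved it with $C^{1,1/6}$ regularity when the Mach number is at most $\sqrt2$ and a streamline invariant $H$, which measures the gradient of the total pressure, is a nonnegative constant. We know of no result on this problem for nonconstant $H$.

We improve the theorem of \cite{HL} in four ways.
\begin{enumerate}
\item We prove existence and uniqueness for variable $H$. In the Mach range of \cite{HL}, every nonnegative $C^2$ function $H$ is allowed. Negative $H$ and larger Mach numbers are allowed under explicit bounds.
\item We raise $1/6$ to the optimal exponent $5/6$, and prove regularity of every order.
\item For nondegenerate data we determine when the regularity is uniform up to the end points. When it is, the optimal uniform exponent is $1/3$.
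\item We show that Problem \ref{prob} may have no solution without the bounds on $H$, and that $\sqrt2$ is the exact threshold for allowing all $H\geq0$.
\end{enumerate}

We take from \cite{HL} the angle variables, the characteristic decomposition, the partial hodograph coordinates, and the reciprocal unknowns with their weighted derivatives. As in \cite{HLF}, we solve the problem in the hodograph plane. To handle variable $H$ we add a normalized stream function to the unknowns, and show that its second equation propagates as a constraint. The resulting system is quasilinear. In its exact characteristic coordinates, however, the differentiated system is an Euler--Poisson--Darboux system with an integrable error, and we estimate it by the classical Riemann function \cite{CH}. This gives the loss of one sixth of a derivative that is familiar from the linear Tricomi equation. The nonexistence examples combine Lax's blow-up argument \cite{Lax} with a known fact from the linear theory of shear layers: the reflection coefficient changes sign at Mach number $\sqrt2$ (cf.\ \cite{Lig}).

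Section \ref{S2} formulates the problem and states the results. Section \ref{S3} proves existence and uniqueness, Section \ref{S4} treats regularity, and Section \ref{S5} gives the nonexistence examples.

\section{Formulation of the problem and main results}\label{S2}

\subsection{Characteristic decompositions for general entropy and vorticity}

Let $c^2=\gamma p/\rho$, $q^2=u^2+v^2$ and $\kappa=(\gamma-1)/2$. The entropy function is $S=p\rho^{-\gamma}$ and the Bernoulli function is $\mathcal B=q^2/2+c^2/(2\kappa)$. Define the flow angle $\theta$ and the Mach angle $\omega$ by $u+iv=qe^{i\theta}$ and $\sin\omega=c/q$. Throughout,
\begin{gather*}
t=\cos\omega,\qquad s=\sin^2\omega,\qquad n=\cos2\omega,\qquad F=s(\kappa+s),\qquad \Gamma=\frac{\kappa+s}{t^2},\\
\mu=\frac1{4\kappa}\ln\frac{s}{\kappa+s},\qquad G=e^{2(\kappa+1)\mu},\qquad
\Omega=\frac1{4\kappa}\Big(\frac1\gamma\ln S-\ln\mathcal B\Big),\qquad \Xi=\mu-\Omega .
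\end{gather*}
Up to additive constants, $2\gamma\Xi=\ln p$ and $-2\gamma\Omega$ is the logarithm of the total pressure. We have
\[
d\mu=-\frac{t\,dt}{2F},\qquad d\omega=\Gamma\sin2\omega\,d\mu,\qquad 0<G\le G_0:=G|_{s=1}<1 .
\]
Let $\bp^\pm$, $\bp^0$ and $\bp^\perp$ be the unit derivatives in the directions with angles $\theta\pm\omega$, $\theta$ and $\theta+\pi/2$. Then $\bp^++\bp^-=2t\bp^0$ and $\bp^+-\bp^-=2\sqrt s\,\bp^\perp$.

For $C^1$ supersonic flows, \eqref{euler} is equivalent to $\bp^0S=\bp^0\mathcal B=0$ and $\bp^\pm\theta\pm\sin2\omega\,\bp^\pm\Xi=0$; see \cite[Section 2]{HL}. Since $\rho c/G$ depends only on $S$ and $\mathcal B$, conservation of mass gives a stream function $\Psi$ with $\bp^\pm\Psi=\pm G$. We prescribe $S$ and $\mathcal B$ as positive $C^3$ functions of $\Psi\in\mathbb R$. The equations for $(\theta,\omega,\Psi)$ are then
\begin{equation}\label{sys}
\bp^\pm\Psi=\pm G,\qquad \bp^\pm\theta\pm\sin2\omega\,\bp^\pm\Xi=0,\qquad \Xi=\mu-\Omega(\Psi).
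\end{equation}
The function $H=\Omega'(\Psi)$ is the quantity assumed constant in \cite{HL}. It is negative when the total pressure increases away from the wall.

Set
\[
X=\bp^+\Xi,\qquad Y=-\bp^-\Xi,\qquad h=GH(\Psi),\qquad \bar X=X+h,\qquad \bar Y=Y+h .
\]
Then
\begin{equation}\label{first}
\bp^+\theta=-X\sin2\omega,\qquad \bp^-\theta=-Y\sin2\omega,\qquad \bp^+\mu=\bar X,\qquad \bp^-\mu=-\bar Y .
\end{equation}
Write $\mathbf x=x+iy$. By \eqref{first}, the integrability condition for $\bp^\pm\mathbf x=e^{i(\theta\pm\omega)}$ is
\begin{equation}\label{comm}
\bp^-\bp^+-\bp^+\bp^-=c_+\bp^++c_-\bp^-,
\end{equation}
where $c_+=X+\Gamma\bar X-n(Y+\Gamma\bar Y)$ and $c_-=Y+\Gamma\bar Y-n(X+\Gamma\bar X)$. Put
\[
\mathcal C(\phi_1,\phi_2)=\bp^-\phi_1-\bp^+\phi_2-c_+\phi_1-c_-\phi_2 .
\]
Applying \eqref{comm} to $\Xi$ and to $\theta$ gives
\begin{equation}\label{CC}
\mathcal C(X,-Y)=0,\qquad \mathcal C(X\sin2\omega,Y\sin2\omega)=0 .
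\end{equation}
In view of \eqref{first}, these two equations are equivalent to the decomposition
\begin{equation}\label{dec}
\bp^-X=\mathcal N(X,Y),\qquad -\bp^+Y=\mathcal N(Y,X),
\end{equation}
where
\begin{align}
\mathcal N(X,Y)&=X(X-nY)+\Gamma\bar X(X+nY)\label{N1}\\
&=(X+\Gamma\bar X)(X-Y)+2Y\big(sX+(\kappa+s)\bar X\big).\label{N2}
\end{align}
Since $c_+-c_-=2(\kappa+1)(X-Y)$, the relations \eqref{first} alone also give
\begin{equation}\label{CG}
\mathcal C(G,-G)=0 .
\end{equation}

\subsection{Boundary data and statement of the main results}

Parametrize the compact arcs $\wh{CB}$ and $\wh{BA}$ by arc length, in the order $C,B,A$. In the following hypotheses, a prime on a boundary value denotes the derivative in arc length.

\begin{itemize}
\item[(H1)] On each arc, $(\theta,\sin\omega)$ is $C^1$, and it is $C^2$ except possibly at $C$ and $A$. We have $\omega=\pi/2$ at $C$ and $A$, and $0<\omega<\pi/2$ elsewhere. Also $\theta(C)-\theta(A)<\pi$.

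\item[(H2)] The arc $\wh{CB}$ has tangent angle $\theta$. On it $\Psi=0$, $(\sin\omega)'<0$ and $X>0$, where $X$ and $Y$ have the values forced by \eqref{first}:
\begin{equation}\label{wall}
X=\frac{1}{2\sqrt s}\Big(-\theta'+\frac{t(\sin\omega)'}{\kappa+s}\Big),\qquad
Y=\frac{1}{2\sqrt s}\Big(-\theta'-\frac{t(\sin\omega)'}{\kappa+s}\Big).
\end{equation}

\item[(H3)] The arc $\wh{BA}$ has tangent angle $\theta+\omega$. On it $\Psi'=G$ and $\theta'=-X\sin2\omega$, where $X=\Xi'$ is positive except possibly at $A$. The values of $\theta,\omega,\Psi,X$ on the two arcs agree at $B$. If $X(A)=0=\inf H$, we also require $X\geq c_0t$ on $\wh{BA}$ for some $c_0>0$.

\item[(H4)] Let $m\geq0$ be the minimum of $X\sin^3\omega$ on the two arcs. Then $H\geq-m/2$. If $\omega(B)<\pi/4$, then also $H\le m$.
\end{itemize}

A \emph{patch} consists of a Jordan domain $ABC$, lying to the left of the two arcs and bounded by them and an arc $\wh{AC}$, and a solution of \eqref{sys} with the given data. The solution is required to be continuous on $\overline{ABC}$, sonic on $\wh{AC}$, and $C^1$ and supersonic on the rest of $\overline{ABC}$.

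The data on $\wh{CB}$ determine $\bp^+X=2tX'-\mathcal N(X,Y)$ at $B$. We call the data \emph{compatible to second order} if this number equals the derivative of $X$ along $\wh{BA}$ at $B$.

\begin{thm}\label{T1}
Under {\rm(H1)--(H4)} there is exactly one patch. The $\bp^-$-characteristic through $B$ meets the sonic arc at an interior point $D$. In the supersonic region the solution is $C^2$ on each side of $\wh{BD}$. Moreover:
\begin{itemize}
\item[\rm(i)] The functions $(\theta,\sin\omega)$, and hence $(\rho,u,v,p)$, are locally $C^{1,5/6}$ on $\overline{ABC}\setminus\{A,C\}$. The open sonic arc is a $C^{1,5/6}$ curve.
\item[\rm(ii)] Let $k\geq1$. Suppose that $H\in C^{k+1}$ and that the data are $C^{k+1}$ away from $A$ and $C$. Then $(\theta,\sin\omega)$ and the sonic curve are $C^{k,5/6}$ near every sonic point other than $A,C,D$. In particular, they are $C^\infty$ there if $H$ and the data are.
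\item[\rm(iii)] If the data are not compatible to second order, then neither $\sin\omega$ nor the sonic curve is $C^{1,\nu}$ near $D$ for any $\nu>5/6$.
\end{itemize}
\end{thm}

\begin{rem}
The hypotheses of \cite[Theorem 2.1]{HL}, with the relation on $\wh{BA}$ read as the characteristic equation, imply (H1)--(H4) with $H\equiv H_0\geq0$ and $\omega(B)\geq\pi/4$. When $H_0=0$, the strict concavity of $\wh{BA}$ assumed there gives $X\geq c_0t$. The $C^{1,1/6}$ bound of that theorem has to be understood on compact parts of the open sonic arc, since its data are only $C^1$ at $A$ and $C$. Likewise, $C^2$ regularity across $\wh{BD}$ requires compatibility to second order.
\end{rem}

The next theorem concerns the end points. Its assumption on $dX/dt$ holds if the data are $C^2$ on the closed arc $\wh{BA}$, and also if $X$ is a $C^2$ function of $t$.

\begin{thm}\label{T2}
Assume {\rm(H1)--(H4)}. Suppose that the data are $C^2$ on the closed arc $\wh{CB}$, that $X(A)>0$, and that $dX/dt=X_1+X_2t+o(t)$ on $\wh{BA}$ as $t\to0$, with constants $X_1,X_2$. Then $(\theta,\sin\omega)$ is $C^{1,2/3}$ near $C$, and the limit
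\[
\mathcal I=\lim_{t\to0}\,t^{-1/2}(X-Y)\big|_{\wh{BA}}
\]
exists. For given $H$ and given data on $\wh{BA}$, it depends only on $Y(B)$ and vanishes for at most one value of $Y(B)$.
\begin{itemize}
\item[\rm(i)] If $\mathcal I\neq0$, then $\bp^0\ln p\sim\gamma\mathcal I\,t^{-1/2}$ on $\wh{BA}$. The gradients of $p$ and $\sin\omega$ are unbounded near $A$.
\item[\rm(ii)] If $\mathcal I=0$, then $(\theta,\sin\omega)\in C^{1,1/3}(\overline{ABC})$ and the closed sonic arc is $C^{1,1/3}$. For every constant $H\geq0$ there are data with $\mathcal I=0$ for which this exponent cannot be raised.
\end{itemize}
\end{thm}

We do not claim that the constants in (H4) are optimal. However, neither bound can be omitted.

\begin{thm}\label{T3}
In each of the following cases there are a smooth $H$ and data satisfying {\rm(H1)--(H3)} for which no patch exists:
\begin{itemize}
\item[\rm(a)] $H\le0$ and $\omega(B)>\pi/4$;
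\item[\rm(b)] $H\geq0$, and $\pi/4-\omega(B)$ is positive and as small as we please.
\end{itemize}
The data are smooth away from $A$ and $C$, and the Mach number is strictly monotone on each arc.
\end{thm}

Below, $K$ denotes positive constants that may change from line to line.

\section{Global existence and uniqueness of the patch}\label{S3}

\subsection{The problem in a partial hodograph plane}

Take $t=\cos\omega$ and $z=\theta$ as independent variables, and put $g=\sqrt s/F$. By \eqref{first},
\begin{equation}\label{vf}
\begin{gathered}
\bp^+=-\frac{2F\bar X}{t}\,\pa_+,\qquad \bp^-=\frac{2F\bar Y}{t}\,\pa_-,\qquad \pa_\pm=\pa_t+\lambda_\pm\pa_z,\\
\lambda_+=gt^2\,\frac{X}{\bar X},\qquad \lambda_-=-gt^2\,\frac{Y}{\bar Y}.
\end{gathered}
\end{equation}
We therefore consider the diagonal system
\begin{equation}\label{hod}
\pa_-X=\frac{t\,\mathcal N(X,Y)}{2F\bar Y},\qquad
\pa_+Y=\frac{t\,\mathcal N(Y,X)}{2F\bar X},\qquad
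\pa_+\Psi=-\frac{tG}{2F\bar X}.
\end{equation}
The equation $\bp^-\Psi=-G$ is left out and will be recovered.

By (H4), $\bar X\geq X/2$ on the two arcs, and $\bar Y\geq\bar X$ on $\wh{CB}$. Hence $z$ decreases strictly along both arcs, while $t$ increases on $\wh{CB}$ and decreases on $\wh{BA}$. We mark images in the $(t,z)$ plane by primes. The arcs $C'B'$ and $B'A'$ form the graph of a function $t=T(z)$. Let
\[
\D=\{(t,z):z_A<z<z_C,\ 0<t\le T(z)\},\qquad \D_\eps=\D\cap\{t\geq\eps\}.
\]
We call the direction of decreasing $t$ \emph{forward}. We prescribe $(X,Y,\Psi)$ on $C'B'$ and $(X,\Psi)$ on $B'A'$. By (H3), $B'A'$ is a $\lambda_+$-characteristic on which the last equation of \eqref{hod} holds. On $C'B'$,
\begin{equation}\label{trans}
\frac{dz}{dt}=-gt^2\,\frac{X+Y}{Y-X}<\lambda_-<0<\lambda_+,
\end{equation}
because $(X+Y)\bar Y-Y(Y-X)=X\bar Y+Y\bar X>0$. Thus both families of forward characteristics enter $\D$ transversally through $C'B'$, and the $\lambda_-$ family also enters through $B'A'$.

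By a \emph{solution} of \eqref{hod} we mean a locally Lipschitz solution with these data and with $X,Y,\bar X,\bar Y>0$. The problem consists of a Cauchy problem on one side of the $\lambda_-$-characteristic from $B'$ and a Goursat problem on the other. We use the following facts from the classical theory of diagonal hyperbolic systems \cite{LY}.
\begin{itemize}
\item A unique solution exists near $B'$.
\item It can be continued forward as long as $t,X,Y,\bar X,\bar Y$ have positive lower bounds and its Lipschitz norm stays bounded.
\item It is $C^1$ on each closed side of the $\lambda_-$-characteristic from $B'$, and $C^k$ there under the assumptions of Theorem \ref{T1}(ii). The differentiated equations hold in integrated form along characteristics.
\end{itemize}
By \eqref{hod}, $Y$ and $\Psi$ are $C^1$ across that characteristic. Only the derivatives of $X$ may jump.

\begin{lem}\label{Lback}
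Given a solution on $\D_\eps$, define $\bp^\pm$ by \eqref{vf}. Then $\bp^-\Psi=-G$. There is a local $C^1$ diffeomorphism $\mathbf x$ on $\D_\eps$ with $\bp^\pm\mathbf x=e^{i(\theta\pm\omega)}$. Its local inverses solve \eqref{sys} with the given data.
\end{lem}

\begin{proof}
The relations \eqref{first} hold by definition, so \eqref{CC} and \eqref{CG} hold. Consider the function and the vector field
\[
e=\bp^-\Psi+G,\qquad \mathcal E=[\bp^-,\bp^+]-c_+\bp^+-c_-\bp^- .
\]
Since $\mathcal E\phi=\mathcal C(\bp^+\phi,\bp^-\phi)$, we get
\[
\mathcal Ez=0,\qquad \mathcal E\mu=\mathcal C(GH,-GH)=GH'e,\qquad \mathcal E\Psi=-\bp^+e-c_-e .
\]
The first identity gives $\mathcal E\Psi=(\Psi_t/\mu_t)\,\mathcal E\mu$. Hence $e$ solves a linear homogeneous equation along each $\lambda_+$-characteristic. These characteristics start on $C'B'$. There $\Psi=0$ and $\bp^++\bp^-$ is tangent, so $e=0$. Consequently $e\equiv0$ and $\mathcal E\equiv0$.

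Thus \eqref{comm} holds, and $\mathbf x$ exists on the simply connected set $\D_\eps$. Normalize it by $\mathbf x(B')=B$. By (H2) and (H3), $(\bp^++\bp^-)/(2t)$ on $C'B'$ and $\bp^+$ on $B'A'$ are the derivatives in the original arc length. They send $\mathbf x$ to $e^{i\theta}$ and $e^{i(\theta+\omega)}$, so $\mathbf x$ reproduces the given arcs. Finally, $\bp^+\Xi=X$ and $\bp^-\Xi=-Y$, which gives \eqref{sys}.
\end{proof}

\subsection{A priori estimates}

Call a relatively closed set $\mathcal K\subset\D$ a \emph{backward set} if it contains both backward characteristics from each of its points. Let $m_{\mathcal K}\geq m$ be the infimum of $s^{3/2}X$ on $\mathcal K\cap(C'B'\cup B'A')$. Let $M$ be the largest prescribed value of $X$ and $Y$.

\begin{lem}\label{Lbd}
If $m_{\mathcal K}>0$, then a solution satisfies on $\mathcal K$
\[
m_{\mathcal K}\le X,Y\le M,\qquad \bar X\geq X/2,\qquad \bar Y\geq Y/2 .
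\]
\end{lem}

\begin{proof}
If $X\geq Y$, then $\pa_-X>0$ by \eqref{N2}. If $Y\geq X$, then $\pa_+Y>0$. So $\max(X,Y)$ cannot reach a value above $M$ as $t$ decreases.

Fix $m'\in(G_0m_{\mathcal K},m_{\mathcal K})$. Suppose that $s^{3/2}\min(X,Y)=m'$ somewhere in $\mathcal K$, and take such a point with $t$ maximal. By symmetry assume $X\le Y$ there. By (H4), $h\geq-X/2$ at this point, and either $h\le X$ or $s\geq1/2$. We claim that
\begin{equation}\label{claim}
\pa_-X<3tX/s .
\end{equation}
Formula \eqref{N2} gives
\begin{equation}\label{aux}
\pa_-X\le\frac{tY}{\bar Y}\Big(\frac X{\kappa+s}+\frac{\bar X}{s}\Big).
\end{equation}
If $h\le0$, then $Y/\bar Y\le X/\bar X\le2$, and \eqref{claim} follows. If $0\le h\le X$, then $Y/\bar Y\le1$ and $\bar X\le2X$, and it follows again. If $h\geq0$ and $s\geq1/2$, then $n\le0$ and $\Gamma\geq1$, so \eqref{N1} is nonincreasing in $Y$. Since $\bar Y\geq\bar X$, the bound \eqref{aux} then holds with $X/\bar X\le1$ in place of $Y/\bar Y$. This proves \eqref{claim} in every case.

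Thus $\pa_-(s^{3/2}X)<0$ at the point, which contradicts the maximality of $t$. Letting $m'\to m_{\mathcal K}$ gives the lower bound for $X$ and $Y$. The last two inequalities follow from (H4).
\end{proof}

In particular, there is a constant $L$, depending only on $\gamma$ and $\omega(B)$, such that
\begin{equation}\label{speed}
|\lambda_\pm|\le3Lt^2 .
\end{equation}
On a backward set with $m_{\mathcal K}>0$, the last equation of \eqref{hod} also bounds $\Psi$, and hence $H$, $H'$ and $H''$.

To estimate derivatives, put
\[
a=1/\bar X,\qquad b=1/\bar Y,\qquad w=(a-b)/t .
\]
Using \eqref{hod} and $\pa_-\Psi=-tGb/(2F)$, we obtain
\begin{equation}\label{ab}
\pa_-a=\frac{a-b}{2t}+tf(a,b),\qquad \pa_+b=\frac{b-a}{2t}+tf(b,a),
\end{equation}
where
\begin{align*}
f(a,b)={}&\frac{a-b}{2s}-\frac{a(1-hb)}{s}-\frac{(1-ha)\big[(1-ha)b-n(1-hb)a\big]}{2F}\\
&+\frac{a^2}{F}\Big[(\kappa+1)h+\frac12G^2H'b\Big].
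\end{align*}
We need only that $f$ is a polynomial in $a,b,H(\Psi),H'(\Psi)$ with coefficients smooth in $t^2$.

Now $\lambda_+=gt^2(1-ha)$ and $\lambda_-=-gt^2(1-hb)$. Define
\[
\Lambda=\frac{\lambda_+-\lambda_-}{t^2}=g(aX+bY),\qquad P=\Lambda a_z,\qquad Q=\Lambda b_z .
\]
The weight $\Lambda$ lies between positive constants wherever Lemma \ref{Lbd} applies. The two equations for $\Psi$ give
\begin{equation}\label{Psi}
\Psi_z=-\frac{G}{2F\Lambda}\,w,\qquad \Psi_t=-\frac{tGg}{2F\Lambda}\,(a+b-2hab).
\end{equation}
The singular terms in \eqref{ab} cancel in $\pa_-a+\pa_+b$, and $\pa_\pm h=O(t)$. Hence
\[
\chi:=\frac{\pa_-\lambda_+-\pa_+\lambda_-}{\lambda_+-\lambda_-}-\frac2t=O(t),\qquad
\pa_\pm\ln\Lambda=\chi+\pa_z\lambda_\pm .
\]
It follows that $\pa_-P=\chi P+\Lambda(\pa_-a)_z$ and $\pa_+Q=\chi Q+\Lambda(\pa_+b)_z$. That is,
\begin{equation}\label{PQ}
\pa_-P=\frac{P-Q}{2t}+t\,l_1(P,Q,w),\qquad \pa_+Q=\frac{Q-P}{2t}+t\,l_2(P,Q,w),
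\end{equation}
where $l_1,l_2$ are linear forms whose coefficients are continuous functions of $(t,\Psi,a,b)$ on $\{\Lambda>0\}$.

\begin{lem}\label{Lmax}
On a backward set, or on its part $t\le t_0$, let $U,V$ be piecewise continuous and satisfy
\[
\Big|\pa_-U-\frac{U-V}{2t}\Big|+\Big|\pa_+V-\frac{V-U}{2t}\Big|\le K_0(1+|U|+|V|).
\]
Suppose that $|U|\le N_0$ where the $\lambda_-$-characteristics start and $|V|\le N_0$ where the $\lambda_+$-characteristics start. Then $|U|,|V|\le e^{4K_0}(1+N_0)$.
\end{lem}

\begin{proof}
Let $\Phi=(1+N_0)e^{4K_0(1-t)}$. Suppose that $\max(|U|,|V|)=\Phi$ somewhere, one-sided limits included, and take such a point with $t$ maximal. By symmetry assume $U=\Phi$. Then $U\geq V$, so $\pa_-U\geq-3K_0\Phi>\Phi'$. Hence $U>\Phi$ slightly earlier on the characteristic, a contradiction.
\end{proof}

Since $tw=a-b$ is bounded, Lemma \ref{Lmax} applies to \eqref{PQ} on every backward set with $m_{\mathcal K}>0$.

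\subsection{Global existence of solutions}

On $\D_\eps$ we have $m_{\D_\eps}>0$. By transversality, the data and \eqref{ab} bound $P,Q$ on $C'B'\cap\D_\eps$ and $P$ on $B'A'\cap\D_\eps$. Lemmas \ref{Lbd} and \ref{Lmax}, with \eqref{ab} and \eqref{Psi}, give all the bounds needed for continuation. Thus the solution exists on $\D$.

For $z_A<z_0<z_C$ and small $t_0$, let
\begin{equation}\label{U}
\mathcal U=\{0<t\le t_0,\ |z-z_0|\le L(t_0^3+t^3)\}.
\end{equation}
By \eqref{speed}, $\D_{t_0}\cup\mathcal U$ is a backward set. Therefore
\begin{equation}\label{loc}
K^{-1}\le X,Y,a,b,\Lambda\le K,\qquad |P|+|Q|\le K\qquad\text{on }\mathcal U .
\end{equation}
In particular, $\lambda_\pm$ are Lipschitz in $z$ up to $t=0$ on $\mathcal U$. By (H2), $z_C-z$ is comparable to $t^2$ on $C'B'$, so by \eqref{speed} no characteristic in $\D$ ends at $C'$. Hence the $\lambda_-$-characteristic from $B'$ ends at an interior point $D'=(0,z_D)$ of the segment $A'C'$.

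\begin{lem}\label{Linj}
The map $\mathbf x$ extends to a continuous injective map on $\overline\D$.
\end{lem}

\begin{proof}
We have $a,b\le K/t$ on $\D$. This is clear if $m>0$ or $\inf H>0$. Otherwise it follows from the last part of (H3) and Lemma \ref{Lbd} on $\D_t$. Since $\pa_t$ is a convex combination of $\pa_+$ and $\pa_-$, we get $|\mathbf x_t|+|\Psi_t|\le K$. Integration from the boundary $t=T(z)$ gives continuous extensions of $\mathbf x$ and $\Psi$.

Let $E_1\neq E_2$ be points of $\overline\D$. It suffices to join them by a path whose image has all its tangent angles in an interval of length less than $\pi$. Recall that $\theta$ varies by less than $\pi$ on $\overline\D$.

\emph{Case 1.} One point, say $E_2$, lies on or between the forward characteristics from the other. Suppose $z(E_2)\le z(E_1)$; the opposite case is symmetric. Follow the $\lambda_+$-characteristic from $E_1$ until $z=z(E_2)$, and then the line $z=z(E_2)$. Along this path $\theta$ is nonincreasing and $\omega$ increases. The tangent angle is $\theta+\omega$ on the first part and lies in $[\theta+\omega,\theta+\pi-\omega]$ on the second. Any two of these angles differ by less than $\pi$.

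\emph{Case 2.} Otherwise, label the points so that $z(E_1)\geq z(E_2)$. Characteristics of one family do not cross. So $E_1$ lies on the same side as $C'$ of the full $\lambda_+$-characteristic through $E_2$. The backward $\lambda_-$-characteristic from $E_1$ either meets that curve or first reaches $C'B'$. It cannot meet the curve forward of $E_2$, as this would be Case 1. We thus obtain a path from $E_1$ to $E_2$ made of a backward $\lambda_-$-arc, an arc of $C'B'$ and a forward $\lambda_+$-arc, some of which may be trivial. Its tangent angles are successively $\theta-\omega$, $\theta$ and $\theta+\omega$. Along the path $\theta$ decreases strictly, while the added term is nondecreasing and stays in $[-\pi/2,\pi/2]$. Again any two angles differ by less than $\pi$.
\end{proof}

Lemmas \ref{Lback} and \ref{Linj} produce a patch with $\overline{ABC}=\mathbf x(\overline\D)$.

Consider any other patch. The $C^1$ solutions of the Cauchy and Goursat problems for \eqref{sys} are unique in their domains of determinacy \cite{LY}. So the two solutions agree on $\mathbf x(\D_\eps)$ as long as this set lies in the supersonic part of the other patch. This is true for $\eps$ near $t(B)$, and it is an open condition on $\eps$. It is also closed for $\eps>0$, since a limit of points with $t\geq\eps$ is not sonic. Hence the other patch contains ours, and its sonic arc contains our sonic arc. The two patches therefore coincide. This proves the first assertions of Theorem \ref{T1}.

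\section{Optimal regularity of solutions and the sonic curve}\label{S4}

Put $\sigma=t^2$ and $r=a+b$. From \eqref{ab},
\begin{equation}\label{wr}
\begin{aligned}
w_t&=t\big\{g[(1-hb)a_z+(1-ha)b_z]+f_1w\big\},\\
r_t&=t\big\{gt[(1-hb)a_z-(1-ha)b_z]+f_2\big\},
\end{aligned}
\end{equation}
where $f_1=\frac{f(a,b)-f(b,a)}{a-b}$ and $f_2=f(a,b)+f(b,a)$ are symmetric polynomials in $a,b$. Until Section \ref{Send} we work near a point $(0,z_0)$, in a set $\mathcal U$ as in \eqref{U}, which we shrink when necessary. By \eqref{loc}, \eqref{wr} and \eqref{Psi}, the functions $w$ and $\Psi_z$ are bounded there.

\subsection{Characteristic coordinates and the Riemann function}

Let $(0,\xi)$ and $(0,\eta)$ be the end points of the forward $\lambda_+$- and $\lambda_-$-characteristics from $(t,z)$, and let $\tau=\eta-\xi$. Since $\pa_z\lambda_\pm=O(t)$, the functions $\xi,\eta$ are Lipschitz, with $\xi_z,\eta_z=1+O(t^2)$. From $\pa_+\xi=\pa_-\eta=0$ we get $\pa_\pm\tau=t^2\Lambda(1+O(t^2))$. As $\pa_\pm\Lambda=O(1)$, it follows that
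\begin{equation}\label{tau}
\tau=\tfrac13\Lambda t^3(1+O(t)),\qquad \pa_\pm\tau=\frac{3\tau}{t}(1+O(t)).
\end{equation}
Thus $(\xi,\eta)$ are coordinates near $(0,z_0)$, and the sonic line is $\tau=0$.

\begin{lem}\label{LR}
Let $U,V$ be bounded on $\mathcal U$ and satisfy
\[
\pa_-U=\frac{U-V}{2t}+O(1),\qquad \pa_+V=\frac{V-U}{2t}+O(1).
\]
Then $|U-V|\le Kt^{1/2}$ near $(0,z_0)$. Moreover, for $t\le\delta$ and $|z-z'|\le\delta^3$,
\begin{equation}\label{osc}
|U(t,z)-U(t,z')|+|V(t,z)-V(t,z')|\le K\delta^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
Put $\hat U=\tau^{-1/6}U$ and $\hat V=\tau^{-1/6}V$. By \eqref{tau},
\begin{equation}\label{EPD}
\hat U_\xi=\frac{\hat V}{6\tau}+e_1,\qquad \hat V_\eta=-\frac{\hat U}{6\tau}+e_2,\qquad
|e_i|\le K\tau^{-5/6}(1+|U|+|V|).
\end{equation}
Let
\[
R(\zeta)={}_2F_1\big(\tfrac16,\tfrac56;1;-\zeta\big)=\frac1{2\pi}\int_0^1y^{-1/6}(1-y)^{-5/6}(1+\zeta y)^{-1/6}\,dy,\qquad \zeta\geq0 .
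\]
This function is convex, decreases from $1$ to $0$, and satisfies
\begin{equation}\label{Rp}
R(\zeta)\geq(1+\zeta)^{-1/6},\qquad \zeta(1+\zeta)R''+(1+2\zeta)R'+\tfrac5{36}R=0 .
\end{equation}

Fix a small $\tau_1$ and a point $E_0=(\xi_0,\eta_0)$ with $0<\tau_0=\eta_0-\xi_0<\tau_1$. Let $\Delta$ be the triangle $\xi\le\xi_0$, $\eta\geq\eta_0$, $\tau\le\tau_1$. Its other vertices are $E_1=(\eta_0-\tau_1,\eta_0)$ and $E_2=(\xi_0,\xi_0+\tau_1)$. On $\Delta$ set
\[
\alpha=\xi_0-\xi,\qquad \beta=\eta-\eta_0,\qquad \zeta=\frac{\alpha\beta}{\tau\tau_0},\qquad \mathcal R=R(\zeta).
\]
We compute
\[
\zeta_\xi=-\frac{\beta(\beta+\tau_0)}{\tau^2\tau_0},\quad
\zeta_\eta=\frac{\alpha(\alpha+\tau_0)}{\tau^2\tau_0},\quad
\zeta_\xi\zeta_\eta=-\frac{\zeta(1+\zeta)}{\tau^2},\quad
\zeta_{\xi\eta}=-\frac{1+2\zeta}{\tau^2}.
\]
Hence $\mathcal R_{\xi\eta}=\frac5{36}\tau^{-2}\mathcal R$, and the kernels
\[
\mathcal R_1=\mathcal R_\eta-\frac{\mathcal R}{6\tau},\qquad \mathcal R_2=\mathcal R_\xi+\frac{\mathcal R}{6\tau}
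\]
satisfy $\pa_\xi\mathcal R_1=-\mathcal R_2/(6\tau)$ and $\pa_\eta\mathcal R_2=\mathcal R_1/(6\tau)$. Therefore
\begin{equation}\label{div}
(\mathcal R_1\hat U)_\xi-(\mathcal R_2\hat V)_\eta=\mathcal R_1e_1-\mathcal R_2e_2 .
\end{equation}
On $\xi=\xi_0$ we have $\mathcal R_1\hat U=\hat V_\eta-e_2$, and on $\eta=\eta_0$ we have $\mathcal R_2\hat V=\hat U_\xi-e_1$. Integrating \eqref{div} over $\Delta$ gives
\begin{equation}\label{rep}
\begin{aligned}
(\hat U-\hat V)(E_0)={}&\hat U(E_1)-\hat V(E_2)+\int_{E_1}^{E_2}(\mathcal R_1\hat U+\mathcal R_2\hat V)\,d\eta\\
&+\int_{E_1}^{E_0}e_1\,d\xi+\int_{E_0}^{E_2}e_2\,d\eta+\iint_\Delta(\mathcal R_1e_1-\mathcal R_2e_2)\,d\xi\,d\eta .
\end{aligned}
\end{equation}

On a segment $\tau=\mathrm{const}$ of $\Delta$, put $l=\alpha+\beta=\tau-\tau_0$. There
\begin{equation}\label{dom}
|\zeta_\xi|,|\zeta_\eta|\le\frac{l}{\tau\tau_0},\qquad \zeta\geq\frac{l\min(\alpha,\beta)}{2\tau\tau_0}.
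\end{equation}
Since $|R'|$ is decreasing and has integral $1$, each of $|\mathcal R_\xi|$ and $|\mathcal R_\eta|$ has integral at most $4$ over the segment. Thus
\begin{equation}\label{L1}
\int_{\Delta\cap\{\tau=\mathrm{const}\}}(|\mathcal R_1|+|\mathcal R_2|)\,d\eta\le9 .
\end{equation}
So the first line of \eqref{rep} is bounded independently of $E_0$, and the second line is at most $K\int_0^{\tau_1}\tau^{-5/6}d\tau\le K\tau_1^{1/6}$ in absolute value. This proves $|U-V|\le K\tau^{1/6}\le Kt^{1/2}$.

It follows that $|\pa_-U|+|\pa_+V|\le Kt^{-1/2}$. For \eqref{osc} we join the two points by characteristics, as in \cite{HL}. If $z<z'$, the backward $\lambda_+$-characteristic from $(t,z)$ meets the backward $\lambda_-$-characteristic from $(t,z')$ at a level at most $K\delta$. The change of $V$ on the first curve, the change of $U$ on the second, and $U-V$ on both are all $O(\delta^{1/2})$.
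\end{proof}

\subsection{Regularity in the partial hodograph plane}

\begin{lem}\label{Lreg}
The functions $r,w,\Psi$ are $C^{0,5/6}$ in $(\sigma,z)$ up to $\sigma=0$ near $(0,z_0)$. Under the assumptions of Theorem \ref{T1}{\rm(ii)}, and for $z_0\neq z_D$, they are $C^{k-1,5/6}$.
\end{lem}

\begin{proof}
The first assertion is the case $k=1$. If $k\geq2$, choose $\mathcal U$ disjoint from $B'D'$.

\emph{Step 1.} We show by induction that $\pa_z^j(a,b,\Psi)$ and $\pa_z^{j-1}w$ are bounded for $1\le j\le k$. This is known for $j=1$. For $j\geq2$, the functions $U=\pa_z^ja$ and $V=\pa_z^jb$ satisfy
\begin{equation}\label{high}
\pa_-U=\frac{U-V}{2t}+t\,\pa_z^j[f(a,b)]-\sum_{i=1}^j\binom ji\pa_z^i\lambda_-\;\pa_z^{j-i+1}a
\end{equation}
and the symmetric equation. By \eqref{Psi}, $t\Psi_z=-G(a-b)/(2F\Lambda)$, so the induction hypothesis bounds $t\pa_z^j\Psi$. In the last two terms of \eqref{high}, $U$ and $V$ enter linearly with bounded coefficients, and everything else is bounded. Lemma \ref{Lmax} therefore bounds $U$ and $V$. Next, differentiate the first equation of \eqref{wr} $j-1$ times in $z$ and integrate in $t$. This bounds $\pa_z^{j-1}w$, and then \eqref{Psi} bounds $\pa_z^j\Psi$.

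\emph{Step 2.} Apply Lemma \ref{LR} to $(P,Q)$ if $k=1$, and to $\pa_z^k(a,b)$ if $k\geq2$. Since $\Lambda$ is Lipschitz, its conclusions hold for $\pa_z^k(a,b)$ in both cases. So $w_k=\pa_z^{k-1}w$ satisfies
\[
|\pa_zw_k|\le Kt^{-1/2},\qquad \pa_tw_k=t\Theta .
\]
By \eqref{wr}, $\Theta$ is a bounded Lipschitz function of $t$, of $\pa_z^j(a,b)$ with $j\le k$, and of $\pa_z^j(w,\Psi)$ with $j<k$.

Let $|z-z'|=\delta^3$, and write $\langle\phi\rangle(t)=\phi(t,z)-\phi(t,z')$. For $t\geq\delta$, the bound on $\pa_zw_k$ gives $|\langle w_k\rangle(t)|\le K\delta^{5/2}$. For $t\le\delta$, integration in $t$ first gives $|\langle w_k\rangle(t)|\le K\delta^2$. With \eqref{osc}, this yields $|\langle\Theta\rangle(t)|\le K\delta^{1/2}$, that is,
\begin{equation}\label{wt}
\Big|\frac d{dt}\langle w_k\rangle\Big|\le Kt\,\delta^{1/2}\qquad(t\le\delta).
\end{equation}
Integrating again, we find $|\langle w_k\rangle(t)|\le K\delta^{5/2}=K|z-z'|^{5/6}$ for all $t$. Also, $w_k$ is Lipschitz in $\sigma$. By Step 1 and \eqref{wr}, the lower $z$-derivatives of $w$, and $\pa_z^jr$ for $j<k$, are Lipschitz in $(\sigma,z)$.

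\emph{Step 3.} Substitute $a=(r+tw)/2$ and $b=(r-tw)/2$ in \eqref{wr} and \eqref{Psi}. The resulting expressions for $w_t/t$, $r_t/t$, $\Psi_t/t$ and $\Psi_z$ are even in $t$. Hence
\[
\pa_\sigma(r,w)=\mathcal M_1\,\pa_z(r,w)+\mathcal M_2,\qquad \nabla_{\sigma,z}\Psi=\mathcal M_3,
\]
where the $\mathcal M_i$ are smooth functions of $\sigma,r,w,H(\Psi),H'(\Psi)$. Every derivative of $(r,w,\Psi)$ of order at most $k-1$ is therefore a $C^1$ function of $\sigma$, $\Psi$ and $\pa_z^j(r,w)$, $j<k$. Step 2 completes the proof.
\end{proof}

\begin{lem}\label{Lsharp}
If the data are not compatible to second order, then for all small $\delta>0$,
\[
|w(0,z_D)-w(0,z_D-\delta^3)|\geq K^{-1}\delta^{5/2}.
\]
\end{lem}

\begin{proof}
Let $[P]$ be the jump of $P$ across $B'D'$, taken as the value on the side of $A'$ minus the value on the other side. Since $t^2P=\pa_+a-\pa_-a$, the hypothesis says that $[P]\neq0$ at $B'$. The functions $Q,w$ and the coefficients in \eqref{PQ} are continuous, so
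\[
\pa_-[P]=\Big(\frac1{2t}+O(t)\Big)[P].
\]
By \eqref{tau}, $\tau^{-1/6}[P]$ tends to a limit $J\neq0$ at $D'$.

Use \eqref{rep} for $(U,V)=(P,Q)$, and let $\tau_0\to0$ with $\tau_1$ fixed. On $E_1E_2$, the bounds \eqref{dom} and dominated convergence show that
\[
\mathcal R_1-\tau_0^{-1}R'(\beta/\tau_0)\to0,\qquad \mathcal R_2+\tau_0^{-1}R'(\alpha/\tau_0)\to0\qquad\text{in }L^1 .
\]
On $\tau=\tau_1$ the function $\hat Q$ is continuous, and $\hat P$ is a continuous function plus $J_1\mathbf 1_{\{\eta<z_D\}}$, where $J_1$ is its jump. As $\int_0^\infty R'=-1$, the continuous parts contribute $o(1)$ to the first line of \eqref{rep}. The jump contributes $J_1R((z_D-\eta_0)/\tau_0)+o(1)$ if $\eta_0<z_D$, and nothing if $\eta_0>z_D$. The second line is $O(\tau_1^{1/6})$, and $J_1\to J$ as $\tau_1\to0$. Hence, uniformly near $D'$,
\begin{equation}\label{asy}
\hat P-\hat Q=J\,\mathbf 1_{\{\eta<z_D\}}\,R\Big(\frac{z_D-\eta}{\tau}\Big)+o(1)\qquad\text{as }t\to0 .
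\end{equation}

Fix a small $\eps>0$. Take $t=\eps\delta$ and $z\in[z_D-\delta^3,z_D]$. On at least half of this interval $\eta<z_D$, and there the value of $R$ in \eqref{asy} is at least $K^{-1}\eps^{1/2}$ by \eqref{Rp}. Moreover,
\begin{equation}\label{wz}
w_z=\frac{\tau^{1/6}}{t\Lambda}(\hat P-\hat Q),\qquad K^{-1}t^{-1/2}\le\frac{\tau^{1/6}}{t\Lambda}\le Kt^{-1/2}.
\end{equation}
So $|w(t,z_D)-w(t,z_D-\delta^3)|\geq(K^{-1}-o(1))\delta^{5/2}$ as $\delta\to0$, with $K$ independent of $\eps$. By \eqref{wt}, passing to $t=0$ changes this difference by at most $K\eps^2\delta^{5/2}$. The lemma follows by taking $\eps$ small.
\end{proof}

\subsection{Regularity in the physical plane}

Put $W=(X-Y)/t=-w/(ab)$. By \eqref{vf},
\begin{equation}\label{jac}
\begin{pmatrix}\bp^0\sigma&\bp^\perp\sigma\\ \bp^0z&\bp^\perp z\end{pmatrix}
=-\begin{pmatrix}2FW&2F(\bar X+\bar Y)/\sqrt s\\ \sqrt s\,(X+Y)&\sigma W\end{pmatrix}.
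\end{equation}
The determinant is $-4F(X\bar Y+Y\bar X)$, which stays away from zero by \eqref{loc}. Since $ab=(r^2-\sigma w^2)/4$ and $\bar X+\bar Y=r/(ab)$, the entries are smooth functions of $\sigma,r,w,H(\Psi)$. By Lemma \ref{Lreg}, $\mathbf x(\sigma,z)$ is $C^{k,5/6}$ up to $\sigma=0$, with invertible differential. Its inverse $(\sigma,z)=(\cos^2\omega,\theta)$ and the sonic curve $z\mapsto\mathbf x(0,z)$ have the same regularity. This proves (i) and (ii) of Theorem \ref{T1}.

By \eqref{jac}, the tangent line of the sonic curve has the angle
\begin{equation}\label{angle}
z+\arctan\frac{w(0,z)}{r(0,z)} .
\end{equation}
Here $r$ is positive and Lipschitz, and $z$ is a regular $C^1$ parameter. If the curve were $C^{1,\nu}$ near $D$ with $5/6<\nu\le1$, then $w(0,\cdot)$ would be $C^{0,\nu}$, contrary to Lemma \ref{Lsharp}. Finally, $\nabla\sin\omega$ is a nonzero normal of the curve, so it is not $C^{0,\nu}$ either. The proof of Theorem \ref{T1} is complete. \qed

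\subsection{Behavior at the end points}\label{Send}

We now prove Theorem \ref{T2}. Here $m>0$, so $X,Y,a,b,\Lambda$ lie between positive constants on all of $\D$. After a rotation, assume $z_A=0$.

\emph{Step 1: the point $C$.} On $C'B'$, $z$ is a $C^1$ function of $\sigma$ with negative derivative. By \eqref{wall}, $r$ and $w$ are $C^1$ functions of $\sigma$ there, up to $\sigma=0$. Hence
\[
\Big(\frac{dz}{dt}-\lambda_-\Big)a_z=\frac{da}{dt}-\pa_-a=\Big(\frac w2+O(t)\Big)-\Big(\frac w2+O(t)\Big)=O(t).
\]
By \eqref{trans} and \eqref{speed}, the factor on the left is at least $t/K$ in absolute value. So $P$ is bounded on $C'B'$, and likewise $Q$. For $z_0>0$, the set
\[
\mathcal K(z_0)=\D\cap\{z+Lt^3\geq z_0\}
\]
is a backward set, and it meets $B'A'$ only where $t^3\geq z_0/(2L)$. By Lemma \ref{Lmax}, $P$ and $Q$ are bounded near $C'$. Then \eqref{wr} shows that $\phi=w$ and $\phi=r$ are bounded there, with
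\[
|\phi_t|\le Kt,\qquad |\phi_z|\le K/t .
\]
These bounds persist when $\phi$ is extended to $t>T(z)$ by $\phi(T(z),z)$. Compare $\phi(t,z)$ with $\phi(t,z')$ by passing through the level $\max(t,|z-z'|^{1/3})$. This gives $\phi\in C^{0,2/3}$ in $(\sigma,z)$. The domain is Lipschitz in these variables, so \eqref{jac} gives $C^{1,2/3}$ regularity at $C$.

\emph{Step 2: the solution on $B'A'$.} On this arc $a\to a_0>0$ and $da/dt=a_1+a_2t+o(t)$ for some constants $a_0,a_1,a_2$. By \eqref{ab},
\begin{equation}\label{ode}
\frac d{dt}\big[t^{-1/2}(b-a)\big]=t^{-1/2}\Big(tf(b,a)-\frac{da}{dt}\Big).
\end{equation}
The right side is integrable and $b-a=ab(X-Y)$, so $\mathcal I$ exists. Let $f_A$ be the value of $f(a_0,a_0)$ at $A'$. Integrating \eqref{ode} and using $t^2P=da/dt-\pa_-a$, we get
\begin{equation}\label{PA}
\begin{aligned}
b-a&=a_0^2\,\mathcal I\,t^{1/2}-2a_1t-\mathcal Jt^2+o(t^2),\qquad \mathcal J=\tfrac23(a_2-f_A),\\
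P&=\tfrac12a_0^2\,\mathcal I\,t^{-5/2}+\mathcal Jt^{-1}+o(t^{-1}).
\end{aligned}
\end{equation}
Equation \eqref{ode} determines $b$ from $Y(B)$. The difference $d$ of two bounded solutions satisfies $d'=(\frac1{2t}+O(t))d$. So different values of $Y(B)$ give different values of $\mathcal I$. Since $\bp^0\ln p=\gamma W$ and $\bp^0\sigma=-2FW$, part (i) follows.

\emph{Step 3: regularity when $\mathcal I=0$.} Now $|P|\le K/t$ on $B'A'$. Lemma \ref{Lmax} on the sets $\mathcal K(z_0)$ gives $|P|+|Q|\le Kz^{-1/3}$ on $\D$. Also $t\le Kz^{1/3}$ on $\D$, and $w$ is bounded on $B'A'$ by \eqref{PA}. By \eqref{wr}, the functions $\phi=w,r$ are bounded, and
\begin{equation}\label{Abd}
|\phi_t|\le Ktz^{-1/3}\le K,\qquad |\phi_z|\le Kt^{-2}.
\end{equation}
Extend $\phi$ as in Step 1. Since $T'\le Kz^{-2/3}$, the extension satisfies $|\phi_t|\le K$ and $|\phi_z|\le K(t^{-2}+z^{-2/3})$ near $A'$. The same comparison gives $\phi\in C^{0,1/3}$ in $(\sigma,z)$. With \eqref{jac}, Step 1 and Theorem \ref{T1}, this proves the regularity in (ii).

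\emph{Step 4: optimality.} Suppose that $\mathcal I=0\neq\mathcal J$. The bounds of Step 3 give $\pa_z\lambda_\pm=O(t)$ and $\pa_\pm\Lambda=O(1)$, so \eqref{tau} holds near $A'$. The arc $B'A'$ is $\xi=0$, and $\eta$ is comparable to $z$. The system \eqref{EPD} holds for $(P,Q)$, with $|e_i|\le K\tau^{-5/6}\eta^{-1/3}$.

Integrate \eqref{div} over $\Delta\cap\{\xi\geq0\}$, where $\eta\geq\max(\eta_0,\tau)$. By \eqref{L1},
\[
(\hat P-\hat Q)(E_0)=\hat P(0,\eta_0)+\int_{\eta_0}^{\tau_1}(\mathcal R_1\hat P)(0,\eta)\,d\eta+O(\eta_0^{-1/6}).
\]
On $\xi=0$, \eqref{PA} gives $\hat P=\mathcal J_1\eta^{-1/2}(1+o(1))$ with $\mathcal J_1\neq0$. On the same line, $\mathcal R$ decreases in $\eta$ and $\zeta\le\xi_0/\tau_0$, so $\mathcal R\geq(\tau_0/\eta_0)^{1/6}$. Integrating the leading term by parts, we obtain as $\eta_0\to0$
\[
\frac{(\hat P-\hat Q)(E_0)}{\mathcal J_1}=\frac13\int_{\eta_0}^{\tau_1}\mathcal R\,\eta^{-3/2}\,d\eta+o(\eta_0^{-1/2})
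\geq\eta_0^{-1/2}\Big[\frac23\Big(\frac{\tau_0}{\eta_0}\Big)^{1/6}-o(1)\Big].
\]
Take $t=\eps\delta$ with $\eps$ small and fixed. By \eqref{wz}, $|w(t,2\delta^3)-w(t,\delta^3)|\geq(K^{-1}-o(1))\delta$, with $K$ independent of $\eps$. By \eqref{Abd}, passing to $t=0$ costs at most $K\eps^2\delta$. So $w(0,\cdot)$ is not $C^{0,\nu}$ up to $z=0$ for any $\nu>1/3$. On the other hand, $r(0,\cdot)\in C^{0,2/3}$ because $|r_z|\le Kz^{-1/3}$. By \eqref{angle}, neither the sonic arc nor $\sin\omega$ is $C^{1,\nu}$ up to $A$.

It remains to find such data when $H\equiv H_0\geq0$. Take $a=a_0+a_1t+a_2t^2/2$ with $a_0,a_1>0$, $a_0H_0<1$ and $a_2\neq f_A$. On a short interval $[0,t_B]$, this defines $X=1/a-h>0$ and, through \eqref{vf}, an arc $\wh{BA}$ with its data. Integrate \eqref{ode} from $t=0$ with initial value zero. The resulting integral equation for $b$ is a contraction if $t_B$ is small. Its solution has $b-a=-2a_1t+O(t^2)<0$, so $Y(B)>X(B)$. Any short smooth wall satisfying (H1) and (H2) with these values at $B$ gives $\mathcal I=0\neq\mathcal J$. \qed

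\section{Nonexistence without the bounds on $H$}\label{S5}

We prove Theorem \ref{T3} by using a thin shear layer to generate a steep compression wave from a steep expansion wave.

\emph{Step 1: the data.} In case (a), fix $\pi/4<\omega_1<\omega_0<\pi/2$. In case (b), fix $\omega_0<\omega_1<\pi/4$, both close to $\pi/4$. In either case
\begin{equation}\label{sin}
\sin2\omega_0<\sin2\omega_1 .
\end{equation}
Let $\Omega_*$ be smooth and monotone, equal to $0$ on $(-\infty,\frac12]$ and to $\mu(\omega_1)-\mu(\omega_0)$ on $[1,\infty)$. Put $\Omega(\Psi)=\Omega_*(\Psi/\eps)$. Then $H$ has the required sign. We shall choose first $\delta$ small, then $N$ large, and then $\eps$ small.

By \eqref{wall}, any smooth functions $0<X<Y$ with small integrals generate a piece of wall. So there is a piece over $|x|\le1$ on which $|\theta|+|\omega-\omega_0|\le\delta$, and such that
\[
\theta=0,\qquad \omega=\omega_0,\qquad X=1,\qquad Y=N\qquad\text{at }x=0 .
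\]
Extend it, keeping (H2), upstream to a sonic point $C$ and downstream to a distant point $B$ with $\omega(B)$ close to $\omega_0$. The condition $X>0$ says $-\theta'>|\omega'|/\Gamma$, and $\int_{\pi/4}^{\pi/2}d\omega/\Gamma<1-\pi/4$. So the total turning of the wall can be kept below $1$.

To construct $\wh{BA}$, choose a smooth function $X(\Psi)>2|H(\Psi)|$ with the correct value at $\Psi=0$. Solve $\Psi'=G$, $\mu'=X+GH$, $\theta'=-X\sin2\omega$ until $\omega=\pi/2$. Along this arc $|\theta'|\le2\omega'/\Gamma$, so $\theta$ changes by less than $1$. If $X$ increases quickly to a large value, the arc is short and stays far from the piece $|x|\le1$. Hypotheses (H1)--(H3) hold.

\emph{Step 2: crossing the layer.} In the coordinates $(x,\Psi)$ we have $\bp^\pm=\cos(\theta\pm\omega)\pa_x\pm G\pa_\Psi$. For $Z=(\theta,\Xi)$ and $\psi=\Psi/\eps$, system \eqref{sys} becomes
\[
Z_\psi+\eps\,\mathcal M(Z,\psi)Z_x=0,\qquad 0\le\psi\le1 .
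\]
The matrix $\mathcal M$ is smooth and independent of $\eps$. Its eigenvalues $\pm\cos(\theta\pm\omega)/G$ are distinct, so it has a smooth symmetrizer independent of $\eps$. Extend the wall data from $|x|\le1$ to a compactly supported perturbation of a constant state, of amplitude $O(\delta)$. The standard $H^3$ energy estimate \cite[Chapter 2]{Maj} gives, for small $\eps$, a smooth solution on $0\le\psi\le1$ with a bound independent of $\eps$. By the equation, $Z(\cdot,\psi)-Z(\cdot,0)$ is $O(\eps)$ in $H^2$, and hence in $C^1$.

Since $\bp^0=\cos\theta\,\pa_x$, the quantities
\[
\bp^0\theta=-(X+Y)\sin\omega,\qquad \bp^0\Xi=\frac{X-Y}{2\cos\omega}
\]
change by $O(\eps)$ across the layer. At $x=0$, the Mach angle changes from $\omega_0$ to $\omega_1+O(\eps)$. Thus, at $(x,\Psi)=(0,\eps)$,
\begin{equation}\label{neg}
2X=\frac{\sin\omega_0}{\sin\omega_1}(N+1)-\frac{\cos\omega_1}{\cos\omega_0}(N-1)+O(\eps)\le-\frac NK
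\end{equation}
by \eqref{sin}. Here and below, $K$ is independent of $N$ and $\eps$.

\emph{Step 3: blow-up.} Suppose that a patch exists. Consider the trapezoid
\[
\mathcal T=\{0\le\Psi\le\Psi_0,\ |x|\le1-L_0\Psi\},
\]
where $L_0$ exceeds the characteristic speeds and $\Psi_0<1/(2L_0)$ is small. Both are independent of $N$ and $\eps$. By uniqueness, the flow of the patch agrees in $\mathcal T$ with that of Step 2 for $\Psi\le\eps$. For $\Psi\geq\eps$ we have $H=0$, so $\theta\pm\int d\omega/\Gamma$ are Riemann invariants. They keep $(\theta,\omega)$ within $K\delta$ of $(0,\omega_1)$. Hence the sections $\Psi=\mathrm{const}$ of $\mathcal T$ never reach the sonic boundary, and they stay away from $\wh{BA}$. By continuity in $\Psi$, the patch contains all of $\mathcal T$. The flow is smooth there, since it is a $C^1$ solution with smooth Cauchy data.

For $\Psi\geq\eps$, $\omega$ is a function of $\Xi$. Let $\phi(\Xi)$ be a primitive of $n(\Gamma-1)$. With $h=0$, equation \eqref{dec} gives
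\[
\bp^-\Big(\frac{e^{-\phi}}{X}\Big)=-\frac{(\kappa+1)e^{-\phi}}{t^2}\le-\frac1K .
\]
Follow the characteristic from $(0,\eps)$ in the direction $-\bp^-$, in which $\Psi$ increases. It remains in $\mathcal T$ until $\Psi=\Psi_0$. By \eqref{neg}, $e^{-\phi}/X$ starts in $[-K/N,0)$, so it reaches zero within a distance $K/N$. For large $N$ this means $X\to-\infty$ inside $\mathcal T$, a contradiction. \qed

\end{document}
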